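# Online packing of convex polygons, two cells at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aamand, Abrahamsen, Bartlmae, Khan, Kleist and Tóth proved that $n$ convex polygons can be packed online into a strip, by translations, with competitive ratio $O(\log^2 n)$. They also obtained bounds for bin, perimeter and area packing. We give a short, direct proof of all four bounds. It has one idea: cut each parallelogram into two equal parallelograms that are thinner by a factor $2+1/\log n$, and keep at most one spare of each shape. For area packing the proof gives the optimal ratio $O(\sqrt n)$. Two further short sections reprove their theorem on online TSP scheduling and improve the strip packing ratio to $O(\log^2 n/\log\log n)$.

## 1. Introduction

Convex polygons $P_1,\dots,P_n$ arrive one at a time. Each must be placed irrevocably, by a translation, so that all interiors are disjoint. There are four objectives to minimize:

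- **Strip packing:** the length used of the strip $[0,\infty)\times[0,1]$.
- **Bin packing:** the number of unit squares used.
- **Perimeter packing** and **area packing:** the perimeter or area of the axis-parallel bounding box of a packing in the plane.

Let $A$ be the total area of the polygons, $W$ their largest width and $H$ their largest height. In the first two problems $H\le1$. Logarithms are binary, and asymptotic bounds assume $n\ge4$.

### Previous results

Aamand, Abrahamsen, Beretta and Kleist [2] gave an $O(n^{\log 3-1}\log n)$-competitive strip packing algorithm and a lower bound of $\Omega(\sqrt{\log n/\log\log n})$. Abrahamsen and Beretta [3] proved a lower bound of $\Omega(\sqrt n)$ for area packing, already for rectangles.

The best known upper bounds form the main theorem of Aamand, Abrahamsen, Bartlmae, Khan, Kleist and Tóth [1, Theorem 1.1]. Their ratios are $O(\log^2n)$ for strips, $O(\delta^{-1}\log^2 n)$ for bins when $W\le1-\delta$, $O(\log n)$ for perimeter, and $O(\sqrt n\log^2n)$ for area. To my knowledge, theirs is the only proof of these bounds.

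### What is new

The main contribution is a simpler proof of that theorem, in the following stronger form.

**Theorem 1.** *There are deterministic online algorithms, which need no advance knowledge of $n$, with the following guarantees.*

| | Problem | Cost | Competitive ratio |
|---|---|---|---|
| (i) | strip | $O(A+W\log^2n)$ | $O(\log^2 n)$ |
| (ii) | bin, $W\le 1-\delta$ | $O((A+\log^2n)/\delta)$ | $O(\delta^{-1}\log^2 n)$ |
| (iii) | perimeter | $O(\sqrt A+(W+H)\log n)$ | $O(\log n)$ |
| (iv) | area | $O(A+\sqrt n\,WH)$ | $O(\sqrt n)$ |

The ratios follow from the costs, because the four optima are at least $\max(A,W)$, $\max(A,1)$, $\max(\sqrt A,W+H)$ and $\max(A,WH)$, respectively. The ratio in (iv) is optimal by [3].

The proof in [1] first solves a scheduling problem in arbitrary metric spaces, using forests of labelled trees. It then defines a metric on parallelograms and cuts the resulting schedules into boxes. It uses three nested guess-and-double arguments and three imported results on rectangle packing.

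Our proof (Sections 2–4) needs no metric, no tours and no labelled trees, and it uses no outside result. Its core is a three-case procedure analysed by one count. The unknown parameters are handled together by one geometric sum.

Sections 5 and 6 are not needed for Theorem 1. Section 5 reproves the scheduling theorem of [1] by a short induction. Section 6 slightly improves the ratios in (i)–(iii), which answers the question in [1] of whether they can be reduced.

### Credit

Recursive subdivision into parallelograms comes from [2]. With $\varepsilon=1$, the count in Section 2 gives exactly the bound $O(n^{\log3-1}\log n)$ of that paper. Our point is that a finer grid of slopes allows $\varepsilon\approx1/\log n$.

Keeping one spare per shape is the principle of the buddy allocator [8]. Azar, Panigrahi and Vardi [5] bound wasted space in online sorting in a similar way. Describing a polygon by the segment from its lowest to its highest point follows [4, 2]. In Section 4, the columns are the shelves of [7], the overlapping bins are from [1], and the growing container is in the spirit of [3].

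## 2. Packing parallelograms

A *box* is an axis-parallel rectangle. One set *fits in* another if some translate of it is contained in the other. The parallelogram of height $1$ with *slope* $s$ and *base* $b$ is
$$\Pi(s,b)=\{(x+sy,\,y): 0\le x\le b,\ 0\le y\le 1\}.$$
Since $x+sy=(x+(s-s')y)+s'y$,
$$\Pi(s,b)\text{ fits in }\Pi(s',b')\quad\text{whenever } b'\ge b+|s-s'|. \tag{1}$$

**Lemma 2.** *Let an integer $L\ge1$ be given. Any sequence of at most $2^L$ parallelograms $\Pi(s_i,b_i)$ with $|s_i|\le1$ and $b_i\le1$ can be packed online into at most $6\sum_i b_i+7L^2$ boxes of width $4$ and height $1$. Each arrival opens at most one box.*

*Proof.* Put $\varepsilon=1/L$, $q=2+\varepsilon\le 3$ and $\gamma=(q/2)^L\le e^{\varepsilon L/2}$.

**Cells.** For $0\le k\le L$, a *cell of shape $(k,s)$* is a translate of $\Pi(s,q^{1-k})$, where $s\in[-1,1]$ is an integer multiple of $\varepsilon q^{-k}$. We call $k$ its *level*. There are at most $3q^k/\varepsilon$ shapes of level $k$.

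For any $s\in[-1,1]$, let $[s]_k$ be $s$ rounded towards zero to a multiple of $\varepsilon q^{-k}$. Since $q^{1-k}=2q^{-k}+\varepsilon q^{-k}$, (1) shows that
$$\Pi(s,2q^{-k})\text{ fits in a cell of shape }(k,[s]_k). \tag{2}$$
In particular, for $k\ge 1$, two cells of shape $(k,s)$ fit side by side in one cell of shape $(k-1,[s]_{k-1})$.

**Algorithm.** A request for a cell of shape $(k,s)$ is served as follows.

1. If $k=0$, open a new box and return a cell inside it. The cell fits because $q+|s|\le4$.
2. If $k\ge1$ and there is a spare cell of this shape, return it. It is then no longer spare.
3. Otherwise, request a cell of shape $(k-1,[s]_{k-1})$ and cut two cells of shape $(k,s)$ from it. Return one and keep the other as a spare.

When $\Pi(s,b)$ arrives, take the largest $k\le L$ with $b\le q^{-k}$. Request a cell of shape $(k,[s]_k)$ and put the parallelogram in it, which is possible by (2).

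**Count.** After each arrival, the uncut cells have disjoint interiors, and each is either occupied or spare. Give a cell of level $k$ the weight $2^{-k}\le\gamma q^{-k}$. A box starts with weight $1$, and cutting preserves weight. So the number of boxes equals the total weight of the occupied and spare cells.

A parallelogram of base $b$ placed at level $k<L$ has $b>q^{-k-1}$, so its cell weighs at most $3\gamma b$. The occupied cells of level $L$ weigh at most $2^L\cdot2^{-L}=1$ together. Hence
$$\text{occupied weight}\ \le\ 3\gamma\sum_i b_i+1. \tag{3}$$
There is at most one spare of each shape, so
$$\text{spare weight}\ \le\ \sum_{k=1}^L\frac{3q^k}{\varepsilon}\cdot\gamma q^{-k}=\frac{3\gamma L}{\varepsilon}.$$
With $\varepsilon=1/L$ we have $\gamma\le\sqrt e<2$, and the lemma follows. ∎

## 3. From polygons to boxes

For $z>0$, let $\langle z\rangle$ be the least number $2^j\ge z$ with $j\in\mathbb Z$.

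**Lemma 3.** *Without knowing $n$, one can pack the polygons online into at most $n$ boxes of total area $O(A+WH\log^2n)$. Every box has height at most $\langle H\rangle$, and its width is a power of two less than $16W$.*

*Proof.* Give $P_t$ the *class*
$$(w,h,L)=\bigl(\langle 2\operatorname{width}P_t\rangle,\ \langle\operatorname{height}P_t\rangle,\ \langle\log 2t\rangle\bigr).$$
Each class is packed separately. It has at most $2^L$ members, since $t\le 2^L$ for each of them.

Within a class, divide $x$-coordinates by $w$ and $y$-coordinates by $h$. A member $P$ now has width at most $1/2$ and height $\eta\in(1/2,1]$. Translate a lowest point of $P$ to the origin, and write a highest point as $(s\eta,\eta)$. Then $|s|\le1$.

Let $b$ be the length of the range of $x-sy$ on $P$, so that $P$ fits in $\Pi(s,b)$. Join the segment from $(0,0)$ to $(s\eta,\eta)$ to a point of $P$ maximizing $x-sy$, and to one minimizing it. This gives two non-overlapping triangles in $P$, possibly degenerate, of total area $b\eta/2$. Thus
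$$b\eta/2\le\operatorname{area}P\le\eta/2,$$
which gives $b\le1$ and $b\le4\operatorname{area}P$.

Apply Lemma 2 to these parallelograms and undo the scaling. A class whose polygons have total area $a$ uses at most $24a/(wh)+7L^2$ boxes of size $4w\times h$. Their total area is at most $96a+28whL^2$.

Finally, $w<4W$, $h<2H$ and $L<2\log 2n$ all range over powers of two. Hence the sum of $whL^2$ over all classes is $O(WH\log^2n)$. ∎

## 4. Placing the boxes: proof of Theorem 1

It remains to place each box of Lemma 3 when it is opened. Let $B$, $W'$ and $H'$ be the total area, largest width and largest height of the boxes so far, including the current one.

**The column rule.** Consider a strip of height $Y\ge H'$. Stack each box in the most recent column of its own width. If there is no such column, or the box does not fit, start a new column of that width immediately to the right of all existing columns.

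Pair up consecutive columns of each width $w$. A pair has total width $2w$ and holds boxes of total area more than $wY$. The unpaired columns have distinct widths, all powers of two. Therefore
$$\text{length used}\ \le\ 2B/Y+2W'. \tag{4}$$

**(i) Strip.** Since $H\le1$, we have $H'\le1$. With $Y=1$, (4) gives length $\ell=O(A+W\log^2n)$.

**(ii) Bins.** Simulate (i). A polygon whose leftmost $x$-coordinate lies in $[j\delta,(j+1)\delta)$ is contained in $[j\delta,j\delta+1]\times[0,1]$. Put it in the corresponding position in bin $j$. This uses at most $1+\ell/\delta=O((A+\log^2n)/\delta)$ bins.

**Packing in the plane.** Run the column rule in the *room* $[X,2X]\times[Y,2Y]$. If it cannot place the current box inside the room, we have a *failure*. In that case double $X$, $Y$ or both, as specified below, and try again with the column rule started afresh in the new room.

Everything placed so far always lies in $[0,2X]\times[0,2Y]$, so each new room is empty. Put $u=X/W'$ and $v=Y/H'$. At a failure,
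$$\min(u,v)<4\qquad\text{or}\qquad XY<4B. \tag{5}$$
Indeed, otherwise $Y\ge H'$ and the bound in (4) is at most $X/2+X/2$.

**(iii) Perimeter.** Start with $X=Y$ equal to the width of the first box, and double both at each failure. By (5), a failure requires $X<\max(4W',4H',2\sqrt B)$. The final perimeter is therefore at most
$$8X=O(W'+H'+\sqrt B)=O(\sqrt A+(W+H)\log n).$$

**(iv) Area.** Start with $X$ and $Y$ equal to the width and height of the first box. At a failure, double $X$ if $u\le v$, and double $Y$ otherwise.

Since $B\le nW'H'$, (5) gives $\min(u,v)<4\sqrt n$ at every failure. Both $u$ and $v$ start at $1$, and they increase only when the smaller one is doubled. So $u,v\le8\sqrt n$ at all times. In particular, each box is placed after finitely many failures.

Using (5) again, at every failure either $XY<4B$ or $XY=uvW'H'<32\sqrt n\,W'H'$. The final value of $XY$ is twice its value at the last failure, or at most $B$ if there was no failure. Since $\log^2n=O(\sqrt n)$, the final area is at most
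$$4XY=O(B+\sqrt n\,W'H')=O(A+\sqrt n\,WH).$$

This completes the proof of Theorem 1. ∎

## 5. Online TSP scheduling

In this problem from [1], points $x_1,\dots,x_n$ of a metric space arrive online. Each must immediately receive a time $p_i\ge0$, subject to $|p_i-p_j|\ge d(x_i,x_j)$. The cost is $\max_i p_i$. The offline optimum $\mathrm{OPT}$ is the length of a shortest path through all the points. By the triangle inequality, it does not increase when points are deleted.

**Theorem 4** ([1]). *There is a deterministic online algorithm of cost at most $64\,\mathrm{OPT}\log^2(2n)$ that knows neither $n$ nor $\mathrm{OPT}$.*

We strengthen the problem so that induction applies: visits now take time. Say that $(N,p)$ is *solvable in time $T$* if some online algorithm does the following for every sequence of at most $N$ points with $\mathrm{OPT}\le1$. It gives each point an interval of length $p$ inside $[1,T]$. For any two points $x,y$, one of their intervals ends at least $d(x,y)$ before the other begins.

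All distances are at most $1$, so $(N,p)$ is trivially solvable in time $N(p+1)$ for integer $N$: leave a gap of length $1$ before each interval.

**Lemma 5 (pairing).** *Let $m$ be a positive integer. If $\bigl(\frac{N+m}2,\ 2p+\frac2m\bigr)$ is solvable in time $T$, then so is $(N,p)$.*

*Proof.* If an arriving point is within distance $1/m$ of an unpaired *leader*, pair it with one such leader, as its *follower*. Otherwise it becomes a leader.

Unpaired leaders are pairwise more than $1/m$ apart. Since $\mathrm{OPT}\le1$, there are at most $m$ of them. Hence there are never more than $(N+m)/2$ leaders.

Pass the leaders to the assumed algorithm. When it gives a leader the long interval $[a,\,a+2p+2/m]$, assign $[a,a+p]$ to the leader. Reserve $[a+p+1/m,\ a+2p+1/m]$ for its follower. These two intervals are $1/m$ apart, as required.

The interval of any point $x$ with leader $y$ (possibly $x=y$) lies at least $d(x,y)$ from both ends of the long interval of $y$. So points $x,x'$ with different leaders $y,y'$ are separated in time by at least
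$$d(x,y)+d(y,y')+d(y',x')\ge d(x,x').\qquad ∎$$

*Proof of Theorem 4.* For $0\le k\le L$, put
$$(N_k,\pi_k)=\bigl((k+1)2^{L-k},\ k\,2^{k-L}\bigr).$$
For $k<L$, Lemma 5 with $m=2^{L-k}$ reduces $(N_k,\pi_k)$ to $(N_{k+1},\pi_{k+1})$. The last pair is $(L+1,L)$, which is trivially solvable in time $(L+1)^2$. So the first pair, $(2^L,0)$, is solvable in time $(L+1)^2\le4L^2$ for every integer $L\ge1$.

Now let $\mathrm{OPT}_t$ be the optimum for $x_1,\dots,x_t$. While $\mathrm{OPT}_t=0$, use time $0$. After that, give $x_t$ the class $(\Delta,L)=(\langle\mathrm{OPT}_t\rangle,\langle\log2t\rangle)$. Both coordinates are nondecreasing in $t$. A class has at most $2^L$ points, and its optimum is at most $\Delta$.

Schedule each class by the algorithm above, scaled by $\Delta$, in its own window of length $4L^2\Delta$ directly after the previous window. The first $\Delta$ time units of the window are idle, which covers the distance to every point of an earlier class. Window lengths at least double, so their sum is at most $8L^2\Delta$ for the last class. This is at most $64\,\mathrm{OPT}\log^2(2n)$. ∎

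For polynomial running time, replace $\mathrm{OPT}_t$ by twice the largest minimum spanning tree weight of any prefix so far. This number lies in $[\mathrm{OPT}_t,2\,\mathrm{OPT}_t]$, so the bound only doubles.

Unrolling the induction produces binary trees like those of [1, 6], and the separation of unpaired leaders is their separation of "partial nodes". The simplification comes from the visit length $p$. It replaces the insertion rule for trees, the distance estimates along tree paths and the separate construction of visit times.

## 6. Saving a factor of $\log\log n$

**Theorem 6.** *The ratios in Theorem 1 (i), (ii) and (iii) can be improved to $O(\rho)$, $O(\rho/\delta)$ and $O(\sqrt\rho)$, respectively, where $\rho=\log^2n/\log\log n$.*

*Proof.* In the proof of Lemma 2, take instead $\varepsilon=(1+\ln L)/L\le1$, so that $\gamma\le\sqrt{eL}$. Before the first parallelogram is placed, lay out a *stock* of three cells of every shape. Serve the first three requests for each shape from the stock, and all later requests as before.

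**Boxes for the stock.** Each of the at most $9/\varepsilon$ stock cells of level $0$ gets its own box. The other stock cells have base at most $1$, and their total base is at most
$$\sum_{k=1}^L \frac{9q^k}{\varepsilon}\,q^{1-k}\le\frac{27L}{\varepsilon}.$$
Split them greedily into at most $27L/\varepsilon+1$ groups, each of total base at most $2$. Place the cells of a group in order of increasing slope, with their bottom edges end to end. They do not overlap, and they fit in one box because all slopes lie in $[-1,1]$. So the stock uses $O(L/\varepsilon)$ boxes.

**Other boxes.** For a shape $\sigma$, let $E(\sigma)$ be the number of requests for $\sigma$ not served from the stock. Let $n(\sigma)$ be the number of parallelograms that directly occupy a cell of shape $\sigma$.

A shape $\sigma=(k,s)$ with $k\ge1$ generates $\lceil E(\sigma)/2\rceil$ requests for its *parent* $(k-1,[s]_{k-1})$. Since $q\le3$, a shape $\tau$ has at most five children. The ceilings therefore add at most $5/2$ to the number of requests for $\tau$, and its three stock cells absorb this:
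$$E(\tau)\le n(\tau)+\tfrac12\sum_{\sigma\text{ child of }\tau}E(\sigma).$$

Let $E_k$ and $n_k$ be the sums of $E(\sigma)$ and $n(\sigma)$ over level $k$. Then $E_k\le n_k+E_{k+1}/2$, with $E_{L+1}=0$. The number of boxes outside the stock is thus
$$E_0\le\sum_k2^{-k}n_k\le3\gamma\sum_ib_i+1,$$
where the last step is (3), whose proof holds for every $\varepsilon\in(0,1]$.

**Conclusion.** In total we use $O\bigl(\sqrt L\sum_ib_i+L^2/(1+\ln L)\bigr)$ boxes. The second term at least doubles when $L$ doubles. Summing over classes as in Lemma 3 therefore gives
$$B=O\bigl(A\sqrt{\log n}+\rho WH\bigr)=O\bigl(\rho\,(A+WH)\bigr).$$
The proofs of (i)–(iii) use only the total area and the dimensions of the boxes, not their number. They now give the stated ratios. ∎
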